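\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\Spa{Spa}
\DeclareMathOperator\Spf{Spf}
\DeclareMathOperator\diag{diag}
\renewcommand{\phi}{\varphi}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Dfrak}{\mathfrak{D}}
\newcommand{\Mfrak}{\mathfrak{M}}
\newcommand{\Sfrak}{\mathfrak{S}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\uD}{\underline{D}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
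\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\begin{document}
\title[The image of the period morphism]{On the image of the period morphism for\\ arithmetic families of filtered $\phi$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the period morphism of Pappas and Rapoport, from Kisin modules to filtered $\phi$-modules with varying coefficients, is surjective onto the weakly admissible locus. This answers a question of Hellmann. The result holds for arbitrary weights, over arbitrary adic spaces, and for all reductive groups over $\Z_p$. For $\GL_d$ we also determine which coverings are needed: Nisnevich coverings suffice, and open coverings do not.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a finite extension of $\Q_p$. By the theorem of Colmez and Fontaine \cite{CF}, a filtered $\phi$-module over $K$ comes from a crystalline representation if and only if it is weakly admissible. Kisin \cite{Ki} gave this theorem an integral form: the weakly admissible objects are those that come from certain modules with a Frobenius over a power series ring, now called \emph{Kisin modules}.

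For the geometric families of Rapoport and Zink \cite{RZ}, where the isocrystal is fixed and the base field grows, weak admissibility is not enough. Hartl \cite{Ha} showed that the image of the period morphism is usually a proper open subset of the weakly admissible locus, although the two have the same classical points.

Pappas and Rapoport \cite{PR} introduced \emph{arithmetic} families, where $K$ is fixed and the coefficients vary. For a cocharacter $\nu$ with weights in $\{0,1\}$ they construct a period morphism $\Pi$ from a formal stack $\widehat\Ccal_{K,\nu}$ of Kisin modules to the stack $\Dfrak_\nu$ of filtered $\phi$-modules of type $\nu$. They expected its image to resemble Hartl's admissible set. Hellmann \cite{He1} proved that the weakly admissible locus $\Dfrak_\nu^{\rm wa}$ is open, and described the image of $\Pi$ as an open substack $\Dfrak_\nu^{\rm int}\subset\Dfrak_\nu^{\rm wa}$ with the same rigid points. He left open whether the two stacks are equal. Hartl and Hellmann \cite{HH} extended the theory to arbitrary weights, using Hodge--Pink lattices in place of filtrations. Again they obtain an open inclusion that is bijective on rigid points. There is also evidence against equality: in \cite{He2} Hellmann constructs a family of $\phi$-modules over the Robba ring which is \'etale at all rigid points, but has no \'etale lattices on any open covering.

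We prove that equality holds. In the following theorem there is no restriction on $p$, on $K$ or on the weights, and $X$ need not be reduced or locally of finite type. The definitions are recalled in section 2.

\begin{theo}\label{main}
Let $X$ be an adic space over $\Q_p$, and let $\uD$ be a family of Hodge--Pink modules or of filtered $(\phi,N)$-modules on $X$. For $x\in X$ the following are equivalent.\\
{\rm (i)} The family $\uD$ is weakly admissible at $x$.\\
{\rm (ii)} There are an \'etale neighbourhood $(\Spa(B,B^+),x')$ of $x$, a ring of definition $R\subset B^+$ of $B$ and a Kisin module $\Mfrak$ over $R$ such that $\Pi(\Mfrak)$ is the Hodge--Pink module of $\uD_B$.

The neighbourhood in {\rm (ii)} can be chosen to be Nisnevich, that is, such that $k(x)$ and $k(x')$ have the same completed henselization. It can be chosen to be open if the valuation ring of $\widehat{k(x)}$ is henselian.
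\end{theo}

\begin{cor}\label{stacks}
Let $\nu$ have weights in $\{0,1\}$ and let $X$ be locally of finite type over the reflex field of $\nu$. A family $\uD\in\Dfrak_\nu(X)$ is weakly admissible if and only if there are an \'etale covering $(U_i\to X)$, formal models $\mathcal U_i$ of the $U_i$ and objects $\Mfrak_i\in\widehat\Ccal_{K,\nu}(\mathcal U_i)$ with $\Pi(\Mfrak_i)\cong\uD|_{U_i}$. Hence
\[\Dfrak_\nu^{\rm int}=\Dfrak_\nu^{\rm wa}.\]
For arbitrary weights, the integral locus and the weakly admissible locus in the stacks of $\phi$-modules with Hodge--Pink lattice of \cite{HH} coincide.
\end{cor}

Here the image of $\Pi$ is taken in the sense of fpqc-stacks, as in \cite{HH}. This matters, because Theorem \ref{main} becomes false for open neighbourhoods.

\begin{theo}\label{counter}
For every $p$ there is a weakly admissible family of filtered $\phi$-modules of rank $2$ with weights in $\{0,1\}$, for $K=\Q_p(\sqrt p)$, on a smooth affinoid curve, which does not come from a Kisin module on any open neighbourhood of a certain point of rank $2$. In particular it does not come from a formal model of the curve.
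\end{theo}

The example is modelled on the one in \cite{He2}. The new point is that the obstruction disappears on an \'etale covering. So the existence of Kisin modules on an open covering is not an \'etale local property, and the coverings in \cite[Theorem 1.2]{He1} have to be understood in a finer topology. The example also shows that the question cannot be decided at points of rank one, where open neighbourhoods always suffice.

Finally, the main result extends from $\GL_d$ to other groups.

\begin{theo}\label{reductive}
Let $G\subset\GL_d$ be a closed reductive subgroup scheme over $\Z_p$. Suppose that the family $\uD$ in Theorem \ref{main} has a $G$-structure and is weakly admissible at $x$. Then on some \'etale neighbourhood of $x$ it comes, together with its $G$-structure, from a Kisin module with $G$-structure.
\end{theo}

We show that the existence of a Kisin module is equivalent to the solvability of a finite system of polynomial inequalities, whose size depends only on $K$, the rank and the weights. Weak admissibility is an algebraic condition as well. The two conditions agree over $\bar\Q_p$ by Kisin's theorem. By Robinson's model completeness theorem they therefore agree over every algebraically closed valued field, whatever the rank of its valuation. As the system contains no equations, a solution at a point spreads to a neighbourhood. The argument depends on the Frobenius being linear in the coefficients, so it does not apply to geometric families. It also uses the finite height, and we make no claim about general $\phi$-modules over the Robba ring.

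Section 2 fixes the notation. In section 3 we set up the system of inequalities, and in section 4 we compare it with weak admissibility. In section 5 we descend Kisin modules along finite extensions of henselian fields. Section 6 contains the proofs of Theorem \ref{main}, Corollary \ref{stacks} and Theorem \ref{counter}. Reductive groups are treated in section 7.

\section{Preliminaries}
Let $K_0$ be the maximal unramified subfield of $K$ and $W$ its ring of integers. Let $E(u)\in W[u]$ be the minimal polynomial of a uniformizer $\pi$ of $K$. Put $e=\deg E$ and $r=p^{-1/e}$. We fix a bound $h\geq1$ for the absolute values of the weights. For a $\Z_p$-algebra $R$ we write $R_W=R\otimes_{\Z_p}W$. The $R$-linear endomorphism $\phi$ of $R_W[[u]]$ is the Frobenius on $W$ and sends $u$ to $u^p$.

\subsection{Rings of power series}
A \emph{coefficient ring} is a $p$-torsion free and $p$-adically complete $\Z_p$-algebra $R$. Put $A=R[1/p]$, and give $A_W$ the norm with values in $p^{\Z}\cup\{0\}$ whose ball of radius $p^{-n}$ is $p^nR_W$. For $0<\rho<1$ let $\bB^\rho$ be the Banach ring of series $f=\sum_{j\geq0}a_ju^j$ over $A_W$ with $|a_j|\rho^j\to0$, with norm $|f|_\rho=\max|a_j|\rho^j$. The norm of a matrix is the largest norm of an entry. We write $\bB=\bB^r$ and $|f|=|f|_r$, and we let $\bA$ be the unit ball of $\bB$. It contains $\Sfrak_R=R_W[[u]]$. We use three elementary facts.

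\smallskip\noindent
(a) We have $|\phi(f)|_{\rho^{1/p}}=|f|_\rho$. If $u^i$ divides $f$ and $\rho\leq\rho'$, then $|f|_\rho\leq(\rho/\rho')^i|f|_{\rho'}$.

\smallskip\noindent
(b) (Weierstrass division.) Let $\rho\geq r$ and $H=u^iE^j$. Every $f\in\bB^\rho$ is uniquely of the form $Hq+f_0$ with $q\in\bB^\rho$ and $f_0$ a polynomial of degree $<\deg H$. Moreover $|f|_\rho=\max(\rho^{\deg H}|q|_\rho,|f_0|_\rho)$. The series $q$ and $f_0$ do not depend on $\rho$, and they lie in $\Sfrak_R$ if $f$ does.

\smallskip\noindent
(c) For $\rho<r$ the element $E/p$ is a unit of the unit ball of $\bB^\rho$. Hence $\phi(E)\in p\bA^\times$.

\subsection{Hodge--Pink modules}
The following is the notion of \cite{GL} and \cite[\S2]{HH}, written with polynomials instead of completions along $E$.

\begin{defn}
A \emph{Hodge--Pink module} over a $\Q_p$-algebra $A$ is a triple $(D,\Phi,\q)$. Here $D$ is a free $A_W$-module of rank $d$, the map $\Phi$ is a $\phi$-linear automorphism of $D$, and $\q$ is an $A_W[u]$-module with
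\[E^hD[u]\subset\q\subset E^{-h}D[u]\]
such that $E^{-h}D[u]/\q$ is projective over $A$.
\end{defn}

A family on an adic space is locally of this form, for some $h$. We let $\Phi$ act on the dual $D^\vee$ by $(\Phi z)(\Phi y)=\phi(z(y))$, and we put
\[\q^\vee=\{z\in E^{-h}D^\vee[u]\mid z(\q)\subset A_W[u]\}.\]
Then $\q^\vee/E^hD^\vee[u]$ is the orthogonal complement of $\q/E^hD[u]$ for the perfect $A$-bilinear pairing given by the trace of the residue. So $(D^\vee,\Phi,\q^\vee)$ is a Hodge--Pink module, and its formation commutes with base change.

Let $(D,\Phi,N,\Fcal^\bullet)$ be a filtered $(\phi,N)$-module over $A$, with projective graded pieces in degrees in $[-h,h]$. Following \cite[1.2]{Ki} we attach to it the Hodge--Pink module whose lattice $\q$ has $E$-adic completion
\[\exp\big(\log(u/\pi)N\big)\sum\nolimits_i(u-\pi)^{-i}\Fcal^i[[u-\pi]]\ \subset\ (D\otimes_{K_0}K)((u-\pi)).\]
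From now on $\uD$ denotes either a Hodge--Pink module or a filtered $(\phi,N)$-module. In the second case $N$ enters only through $\q$ and through the next definition.

A \emph{valued field} is a field $F\supset\Q_p$ with a valuation ring $F^+$, of any rank, such that $F^+\cap\Q_p=\Z_p$.

\begin{defn}\label{wa}
Let $F$ be an algebraically closed valued field. For an $F_W$-submodule $D'\subset D$ put
\[t(D')=\dim_F\big((\q\cap E^{-h}D'[u])/E^hD'[u]\big)-\dim_F\big(D'[u]/E^hD'[u]\big).\]
We call $\uD$ \emph{weakly admissible} if
\[|{\det}_F(\Phi|D')|^e\leq|p|^{t(D')}\]
for all $D'$ stable under $\Phi$ (and under $N$, in the filtered case), with equality for $D'=D$. Over an arbitrary valued field we apply this definition to an algebraic closure.
\end{defn}

Weak admissibility is invariant under extension of the valued field and under finite restriction of scalars, see \cite[Proposition 3.7]{He1} and \cite[\S5]{HH}. So this is the notion used in those papers.

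\subsection{Kisin modules and their periods}
A \emph{Kisin module} over a coefficient ring $R$ is a finite free $\Sfrak_R$-module $\Mfrak$ with a $\phi$-linear map $\Phi:\Mfrak\to\Mfrak[1/E]$ whose matrix $P$ is invertible over $\Sfrak_R[1/E]$, and such that $E^hP$ and $E^hP^{-1}$ have entries in $\Sfrak_R$.

Fix $r'$ with $r<r'<r^{1/p}$. The next lemma is Dwork's trick, see \cite[Lemma 1.2.6]{Ki} and \cite[Proposition 5.2]{PR}. We need the uniform bound.

\begin{lem}\label{xi}
Let $a\geq0$ and let $P$ be an invertible matrix over $A_W[[u]]$ such that $p^aE^hP^{\pm1}\in\Mat_d(\Sfrak_R)$. There is a unique $\Xi\in1+u\Mat_d(A_W[[u]])$ with
\[\Xi=P\phi(\Xi)P(0)^{-1}.\]
The matrices $\Xi^{\pm1}$ have entries in $\bB^\rho$ for $\rho<r$. The matrices $E^h\Xi^{\pm1}$ have entries in $\bB^{r'}$, and $|E^h\Xi^{\pm1}|_{r'}\leq C$ for a constant $C\geq1$ that depends only on $K$, $h$ and $a$.
\end{lem}
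\begin{proof}
Put $\Xi_0=1$ and $\Xi_{i+1}=P\phi(\Xi_i)P(0)^{-1}$. The difference $\Xi_{i+1}-\Xi_i$ is divisible by $u^{p^i}$. So the $\Xi_i$ converge $u$-adically to a solution, and the same contraction gives uniqueness.

By (c), for $\rho<r$ the matrices $P^{\pm1}$ and $P(0)^{\pm1}$ have $\rho$-norm at most $\gamma=p^{a+h}$. Hence $|\Xi_i|_{r/2}\leq\gamma^{2i}$. For $\rho_0=r/(4\gamma^2)$ fact (a) gives
\[|\Xi_{i+1}-\Xi_i|_{\rho_0}\leq\gamma^{2i+2}(2\gamma^2)^{-p^i}\leq2^{-p^i}.\]
Thus $\Xi$ is invertible over $\bB^{\rho_0}$ and $|\Xi^{\pm1}|_{\rho_0}\leq1$. The equations $\Xi=P\phi(\Xi)P(0)^{-1}$ and $\Xi^{-1}=P(0)\phi(\Xi^{-1})P^{-1}$ extend the convergence from radius $\rho^p$ to radius $\rho$ whenever $\rho<r$, with $|\Xi^{\pm1}|_\rho\leq\gamma^2|\Xi^{\pm1}|_{\rho^p}$. Finitely many steps bound $\Xi^{\pm1}$ at the radius $r'^p<r$. One more step bounds $E^h\Xi^{\pm1}$ at $r'$.
\end{proof}

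For $\uD$ over $A=R[1/p]$ put
\[\Mcal=\Mcal(\uD)=\bB\cdot\q\subset D\otimes_{A_W}\bB[1/E].\]
By (b) we have $\Mcal=\q+E^hD\otimes\bB$ and $\q=\Mcal\cap D[u][1/E]$. By (c) the map $\Phi\otimes\phi$, again written $\Phi$, sends $\Mcal$ onto a generating subset of $D\otimes\bB$.

Let $\Mfrak$ be a Kisin module with basis $m=(m_1,\dots,m_d)$ and matrix $P$, so that $\Phi(m)=mP$. Its \emph{period} $\Pi(\Mfrak)$ is the Hodge--Pink module with $D=(\Mfrak/u\Mfrak)[1/p]$ for which $\delta\,\Xi^{-1}$ is a basis of $\Mcal$, where $\delta$ is the image of $m$ in $D$. This is the period morphism of \cite[\S5]{PR} and \cite{HH}.

\begin{defn}
A \emph{lattice} in $\uD$ over $R$ is the $\Sfrak_R$-span of a $\bB$-basis $m$ of $\Mcal$ in which the matrix $P$ of $\Phi$ lies in $\GL_d(\Sfrak_R[1/E])$.
\end{defn}

The matrices $E^hP^{\pm1}$ then have entries in $\bB\cap\Sfrak_R[1/E]$, which is $\Sfrak_R$ by (b). So a lattice is a Kisin module. The reduction $\delta$ of $m$ modulo $u$ is a basis of $D$, and $m=\delta\,\Xi^{-1}$ by the uniqueness in Lemma \ref{xi}. Hence a lattice in $\uD$ is the same as a Kisin module $\Mfrak$ with an isomorphism $\Pi(\Mfrak)\cong(D,\Phi,\q)$.

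\begin{lem}\label{bounded}
Let $w$ be a column vector over $\bB$ with $E^jw=S\phi(w)$ for a square matrix $S$ over $\Sfrak_R$. Then $w$ has entries in $\Sfrak_R[1/p]$. If its coefficients in degrees $\leq ej$ lie in $R_W$, then it has entries in $\Sfrak_R$.
\end{lem}
\begin{proof}
Suppose that $w$ has entries in $\bB^\rho$ with $\rho\geq r$. By (a) and (b) it has entries in $\bB^{\rho^{1/p}}$, and $|w|_{\rho^{1/p}}\leq\rho^{-ej/p}|w|_\rho$. Iterating from $\rho=r$, we get $|w|_\rho\leq r^{-ej/(p-1)}|w|_r$ for all $\rho<1$. So the coefficients of $w$ are bounded.

For the second claim let $i\geq0$ be minimal such that $p^iw$ has entries in $\Sfrak_R$. If $i>0$, then $p^iw$ modulo $p$ is nonzero, of $u$-adic order $o>ej$. The equation gives $o+ej\geq po$, a contradiction.
\end{proof}

Let $\Mfrak'\subset\Mcal'$ and $\Mfrak\subset\Mcal$ be lattices with matrices $P'$ and $P$. A $\Phi$-equivariant $\bB$-linear map $g:\Mcal'\to\Mcal$ satisfies $E^{2h}g=(E^hP)\phi(g)(E^hP'^{-1})$. So the lemma gives
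\begin{equation}\label{isog}
g(\Mfrak'[1/p])\subset\Mfrak[1/p],
\end{equation}
as in \cite[Lemma 1.3.13]{Ki}.

\section{An algebraic criterion for the existence of lattices}
Fix an integer $b>2h$ and put $c=b+2h$. Until section 7 one may take $b=2h+1$.

\subsection{Approximate lattices}
We first show that a basis in which the Frobenius is nearly integral can be corrected to a basis of a lattice. Successive approximations of this kind are familiar from \cite[Lemma 7.3]{KL} and \cite{BL}. What matters here is that the required precision is independent of $R$.

\begin{prop}\label{approx}
Let $R$ be a coefficient ring. Let $P,Q$ be $d\times d$ matrices with entries in $R_W[u]+p^c\bA$ such that $PQ=QP=E^{2h}$. Then there is $U\in\GL_d(\bB)$ with $U\equiv1\bmod u^{eb}$ such that $U^{-1}P\phi(U)$ and $\phi(U)^{-1}QU$ have entries in $\Sfrak_R$.
\end{prop}
\begin{proof}
Put $H=E^{2h}$. Division by $u^{eb}H$ writes each $f\in\bB$ as $f=f^\flat+H\tau(f)$, where $f^\flat$ is a polynomial of degree $<ec$ and $\tau(f)\in u^{eb}\bB$. We have $|f^\flat|\leq|f|$ and $|\tau(f)|\leq p^{2h}|f|$. Since $u^{ec}\in p^c\bA$, the matrix $P$ is congruent modulo $p^c\bA$ to a polynomial of degree $<ec$. Hence $|\tau(P)|\leq p^{-b}$.

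Put $P_0=P$ and $Q_0=Q$. Suppose that $P_i,Q_i\in\Mat_d(\bA)$ satisfy $P_iQ_i=Q_iP_i=H$ and $\epsilon_i:=|\tau(P_i)|\leq p^{-b}$. Define
\[U_i=(1-\tau(P_i)Q_i)^{-1},\qquad P_{i+1}=U_i^{-1}P_i\phi(U_i),\qquad Q_{i+1}=\phi(U_i)^{-1}Q_iU_i.\]
Then $U_i-1$ is divisible by $u^{eb}$ and has norm at most $\epsilon_i$. By (a),
\[|\phi(U_i)-1|=|U_i-1|_{r^p}\leq p^{-b}\epsilon_i.\]
Since $U_i^{-1}P_i=P_i-H\tau(P_i)=P_i^\flat$, we have $P_{i+1}=P_i^\flat+P_i^\flat(\phi(U_i)-1)$. Therefore
\[\epsilon_{i+1}\leq p^{2h-b}\epsilon_i,\qquad|P_{i+1}-P_i|\leq p^{-2h}\epsilon_i\leq p^{-c},\qquad|Q_{i+1}-Q_i|\leq\epsilon_i\leq p^{-b}.\]
As $b>2h$, the $\epsilon_i$ tend to $0$, and the product $U=U_0U_1\cdots$ converges. Let $P_\infty=U^{-1}P\phi(U)$ and $Q_\infty=\phi(U)^{-1}QU$ be the limits of the $P_i$ and the $Q_i$.

An element of $p^a\bA$ has coefficients in $R_W$ in all degrees $\leq ea$. The matrix $P_\infty$ has entries in $R_W[u]+p^c\bA$, and it is a polynomial of degree $<ec$ because $\tau(P_\infty)=0$. So $P_\infty\in\Mat_d(R_W[u])$. The matrix $Q_\infty$ has entries in $R_W[u]+p^b\bA$. By (b) the same holds for its remainder $Q^*$ modulo $uH$, which has degree $\leq2eh<eb$. So $Q^*\in\Mat_d(R_W[u])$.

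Now $P_\infty Q^*\equiv H$ modulo $uH$, hence $P_\infty Q^*=H(1+uS)$ with $S\in\Mat_d(R_W[u])$. Multiplying by $Q_\infty$ we find $Q_\infty=Q^*(1+uS)^{-1}\in\Mat_d(\Sfrak_R)$.
\end{proof}

\subsection{Certificates}
In the next definition $A$ is any $\Q_p$-algebra and $R\subset A$ is any $\Z_p$-subalgebra. No topology is involved. We call a polynomial $\sum a_ju^j\in A_W[u]$ \emph{$i$-small} if $a_j\in p^{\,i-\lfloor j/e\rfloor}R_W$ for all $j$. If $R$ is a coefficient ring and $A=R[1/p]$, this means that the polynomial lies in $p^i\bA$.

\begin{defn}\label{cert}
Let $n\geq2eh$, and let $\uD$ be given over $A$. A \emph{frame} is a tuple $(y,z,P^+,P^-)$ with $y\in\q^d$, $z\in(\q^\vee)^d$ and $P^\pm\in\Mat_d(A_W[u])$, such that the polynomials $E^hy$, $E^hz$ and $P^\pm$ have degree $\leq n$. We write $z(y)$ for the matrix $(z_i(y_j))$. A frame is a \emph{certificate over $R$} if $P^\pm\in\Mat_d(R_W[u])$ and the following polynomial matrices have small entries:
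\begin{align*}
\text{(C1)}&\quad z(y)-1&&\text{is $c$-small,}\\
\text{(C2)}&\quad (E^hz)\big(\Phi(E^hy)\big)-\phi(E)^hP^+&&\text{is $(c+h)$-small,}\\
\text{(C3)}&\quad \big(\Phi(E^hz)\big)(E^hy)-\phi(E)^hP^-&&\text{is $(c+h)$-small.}
\end{align*}
\end{defn}

The possible $y_j$ form the kernel of a surjection from a finite free $A$-module onto the projective module $E^{-h}D[u]/\q$, and similarly for the $z_i$. So the frames form a finite projective $A$-module $\Vcal$ whose formation commutes with base change. Expanding the conditions in a $\Z_p$-basis of $W$, we obtain finitely many polynomial functions $g_1,\dots,g_l$ on $\Vcal$ with the following property. For every $A$-algebra $A'$, every $\Z_p$-subalgebra $R'\subset A'$ and every $v\in\Vcal\otimes_AA'$,
\begin{equation}\label{ineq}
v\ \text{is a certificate over}\ R'\quad\Longleftrightarrow\quad g_1(v),\dots,g_l(v)\in R'.
\end{equation}

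\begin{prop}\label{criterion}
There is an integer $n$, depending only on $K$, $h$ and $b$, such that the following holds for every coefficient ring $R$ and every $\uD$ over $R[1/p]$.\\
{\rm (i)} If $(y,z,P^\pm)$ is a certificate over $R$, then $y$ is a basis of $\Mcal$, and $yU$ spans a lattice over $R$ for some $U\in\GL_d(\bB)$ with $U\equiv1\bmod u^{eb}$.\\
{\rm (ii)} If $m$ is a basis of a lattice over $R$, then there is a certificate over $R$ with $y\equiv m\bmod u^{eb}$.
\end{prop}
\begin{proof}
(i) By (C1) the matrix $T=z(y)$ lies in $1+p^c\Mat_d(\bA)$, so it is invertible over $\bA$. It is the composite of the maps $y:\bB^d\to\Mcal$ and $z:\Mcal\to\bB^d$. After inverting $E$ both maps are given by square matrices, so both become invertible. Hence $z$ is injective, and $y$ is a basis of $\Mcal$.

Write $\Phi(y)=yP$. From $z(\Phi y)=TP$ and $(\Phi z)(y)P=\phi(T)$ we get
\[E^hP=T^{-1}E^hz(\Phi y),\qquad E^hP^{-1}=\phi(T)^{-1}E^h(\Phi z)(y).\]
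Divide (C2) and (C3) by $\phi(E)^h\in p^h\bA^\times$. This shows that $E^hP^{\pm1}\equiv P^\pm$ modulo $p^c\bA$. Now apply Proposition \ref{approx} to the pair $E^hP$, $E^hP^{-1}$.

(ii) Let $P$ be the matrix of $\Phi$ in the basis $m=\delta\,\Xi^{-1}$. The dual basis is $m^\vee=\Xi\,\delta^\vee$. For an integer $i\geq eb$ let $\Xi^+$ and $\Xi^-$ be the remainders of $E^h\Xi$ and $E^h\Xi^{-1}$ modulo $u^iE^{2h}$. Put
\[y=\delta\,E^{-h}\Xi^-,\qquad z=E^{-h}\Xi^+\delta^\vee.\]
Then $y\equiv m$ modulo $u^iE^hD\otimes\bB$ and $z\equiv m^\vee$ modulo $u^iE^hD^\vee\otimes\bB$. Hence $y\in\q^d$ and $z\in(\q^\vee)^d$. Let $P^\pm$ be the truncation of $E^hP^{\pm1}$ in degrees $<ec$. It is congruent to $E^hP^{\pm1}$ modulo $p^c\bA$. The matrices in (C1), (C2) and (C3) are
\begin{gather*}
E^{-2h}(\Xi^+\Xi^--E^{2h}),\\
\Xi^+P(0)\phi(\Xi^-)-\phi(E)^hP^+,\qquad\phi(\Xi^+)P(0)^{-1}\Xi^--\phi(E)^hP^-.
\end{gather*}
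All three vanish if we replace $\Xi^\pm$ by $E^h\Xi^{\pm1}$ and $P^\pm$ by $E^hP^{\pm1}$. By Lemma \ref{xi}, (a) and (b) we have
\[|\Xi^\pm|\leq C,\qquad|\Xi^\pm-E^h\Xi^{\pm1}|\leq C(r/r')^i.\]
Moreover $|P(0)^{\pm1}|\leq p^h$, and division by $E^{2h}$ multiplies norms by $p^{2h}$. So the three conditions hold as soon as $p^{2h}C^2(r/r')^i\leq p^{-c-h}$. Fix such an $i$ and take $n=\max(i+2eh,ec)$.
\end{proof}

From now on all frames are taken with respect to this $n$.

\section{The weakly admissible locus}
We use two known results. The first is the case of classical points.

\begin{theo}[Kisin, Genestier--Lafforgue]\label{classical}
Let $L$ be a finite extension of $\Q_p$. Then $\uD$ over $L$ is weakly admissible if and only if it has a lattice over $\Ocal_L$.
\end{theo}

For $L=\Q_p$, after a twist that makes the weights non-negative, this is \cite[Theorem 1.3.8 and Lemma 1.3.13]{Ki} for filtered $(\phi,N)$-modules and the main theorem of \cite{GL} for Hodge--Pink modules. We recall the standard passage to general $L$, since it is used again in section 7.

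Let $\Mfrak_0$ be a lattice over $\Z_p$ in the restriction of scalars of $\uD$. By \eqref{isog} the field $L$ acts on $\Mfrak_0[1/p]$. Let $\Ocal_{\mathcal E}$ be the $p$-adic completion of $W[[u]][1/u]$, and let $K_\infty$ be obtained from $K$ by adjoining a compatible system of $p$-power roots of $\pi$. Fontaine's equivalence attaches to $\Mfrak_0\otimes\Ocal_{\mathcal E}[1/p]$ a continuous $L$-linear representation $V$ of $G_{K_\infty}$. A stable $\Ocal_L$-lattice $\Lambda\subset V$ corresponds to an \'etale $\Ocal_{\mathcal E}$-lattice $M$. By \cite[Lemma 2.1.15]{Ki} and its proof,
\begin{equation}\label{MLambda}
\Mfrak_\Lambda=M\cap\Mfrak_0[1/p]
\end{equation}
is a lattice over $\Z_p$ with $\Mfrak_\Lambda\otimes\Ocal_{\mathcal E}=M$. It is stable under $\Ocal_L$ and maximal Cohen--Macaulay, hence projective, over the regular semi-local ring $\Sfrak_{\Ocal_L}$. It has constant rank because $D$ is free, so it is a lattice over $\Ocal_L$.

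The second result is the following. For its use in the theory of adic spaces compare \cite[\S4]{Hu}.

\begin{theo}[Robinson \cite{Ro}]\label{robinson}
Let $F_1\subset F_2$ be an extension of algebraically closed, non-trivially valued fields. A first-order sentence in the language of valued fields, with parameters in $F_1$, holds in $F_1$ if and only if it holds in $F_2$.
\end{theo}

\begin{prop}\label{transfer}
Let $F$ be an algebraically closed valued field. Then $\uD$ over $F$ is weakly admissible if and only if it has a certificate over $F^+$.
\end{prop}
\begin{proof}
For $F=\bar\Q_p$, the object $\uD$ and any frame are defined over a finite extension of $\Q_p$. So the claim follows from Theorem \ref{classical} and Proposition \ref{criterion}.

Every $F$ contains $\bar\Q_p$. By Theorem \ref{robinson} it remains to see that, for fixed $d$ and $h$, the claim is a first-order sentence with parameters in $\Q_p$. Choose a basis of $D$ and a $\Z_p$-basis of $W$. A Hodge--Pink module is given by the matrix of $\Phi$ and by the subspace $\q/E^hD[u]$ of a fixed finite-dimensional $F$-vector space, which must be stable under $u$ and $W$. A filtered $(\phi,N)$-module is given by two matrices and at most $2h+2$ subspaces, from which this subspace is computed by a fixed polynomial formula. Quantifying over subspaces amounts to quantifying over matrices of bounded size, and dimensions are expressed by minors. Hence Definition \ref{wa} is a first-order condition. The existence of a certificate is a first-order condition as well, because $n$ does not depend on $\uD$.
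\end{proof}

\section{Lattices over henselian valuation rings}
Proposition \ref{transfer} provides lattices only after a finite extension of the field. We now remove this extension over a henselian base. In this section $V$ is a valuation ring which is also a coefficient ring. Every nonzero element of $V$ divides a power of $p$, so $F=V[1/p]$ is its fraction field.

The ring $V[[u]]$ need not be noetherian, so the following lemma needs an argument. Its last step is of a familiar kind, compare \cite{Ke}.

\begin{lem}\label{summand}
Let $\Mfrak'$ be a Kisin module over $V$, and let $\epsilon$ be an idempotent endomorphism of $\Mfrak'[1/p]$ that commutes with $\Phi$. Then $\Mfrak=\Mfrak'\cap\ker\epsilon$ is finite free over $V[[u]]$.
\end{lem}
\begin{proof}
Choose a $V[[u]]$-basis of $\Mfrak'$, with $d'$ elements. Let $S$ be the matrix of $E^h\Phi$ in this basis. The $V[[u]]$-span of $E^h\Phi(\Mfrak')$ is stable under $W$ and contains $E^{2h}\Mfrak'$. So $SS'=H$ for a matrix $S'$ over $V[[u]]$, where $H\in\Z_p[u]$ is the norm of $E^{2h}$.

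Choose $a$ such that $\alpha=p^a\epsilon$ preserves $\Mfrak'$. Then $H\alpha=S\phi(\alpha)S'$. Let $j$ be the rank of $\alpha$, which we may assume to be positive. The matrix $w=\bigwedge^j\alpha$ of $j\times j$ minors has trace $p^{aj}$ and satisfies
\begin{equation}\label{weq}
H^jw=({\textstyle\bigwedge^j}S)\,\phi(w)\,({\textstyle\bigwedge^j}S'),\qquad H^j\equiv u^k\bmod p,
\end{equation}
where $k=\deg H^j$.

\emph{Step 1: the coefficients of $w$ generate a principal ideal $J\subset V$.} Write $w=\sum w_iu^i$ and compare the coefficients of $u^{i+k}$ in \eqref{weq}. Modulo $pJ$, the entries of $w_i$ are linear combinations of the entries of the $w_{i'}$ with $pi'\leq i+k$. For $i>k$ this inequality forces $i'<i$. Hence $J=J_0+pJ$, where $J_0$ is the principal ideal generated by the entries of $w_0,\dots,w_k$. So $J=J_0+p^iJ$ for all $i$. As $J\neq0$ and $V$ is $p$-adically separated, $J_0$ is nonzero. It therefore contains a power of $p$, and $J=J_0$.

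Divide $w$ by a generator of $J$. The resulting matrix $w'$ satisfies \eqref{weq}, and one of its coefficients is a unit. Let $I\subset V[[u]]$ be the ideal generated by its entries. It contains $p^{aj}$.

\emph{Step 2: $I$ contains a power of $u$.} Let $\bar V=V/p$, and let $\bar I\subset\bar V((u))$ be the ideal generated by $I$. Every $f\in\bar V((u))$ is uniquely of the form $\sum_{i=0}^{p-1}u^i\phi(f_i)$. By \eqref{weq},
\[\bar I\subset\phi(\bar I)\bar V((u))=\bigoplus\nolimits_{i=0}^{p-1}u^i\phi(\bar I).\]
So $f\in\bar I$ implies $f_i\in\bar I$ for all $i$. If $f\in\bar I$ is a power series with a unit coefficient in degree $o$, then one of the power series $f_i$ has a unit coefficient in degree $\lfloor o/p\rfloor$. Starting from an entry of $w'$ and iterating, we find a power series in $\bar I$ with unit constant term. Thus $I+(p)$ contains a power of $u$. Since $p^{aj}\in I$, so does $I$.

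\emph{Step 3: freeness.} By Step 2, locally on the spectrum of $V((u))$ one nonzero $j\times j$ minor of $\alpha$ divides all the others. By Cramer's rule the columns that occur in this minor form a basis of the image of $\alpha$. So the image of $\alpha$ on $V((u))^{d'}$ is projective, and its kernel is a direct summand. Let $\beta$ be an idempotent matrix over $V((u))$ with the same kernel, and choose $i$ such that $u^i\beta$ has entries in $V[[u]]$.

If $m\in V[[u]]^{d'}$ and $\beta m\in uV[[u]]^{d'}$, then $m$ is congruent modulo $u$ to $m-\beta m\in\Mfrak$. So the image of $\Mfrak$ in $V^{d'}$ equals the image of the kernel of $u^i\beta$ on $(V[u]/u^{i+1})^{d'}$. Over a valuation ring, the kernel of a map of finite free modules is finitely generated, and finitely generated torsion free modules are free. Hence the image of $\Mfrak$ in $V^{d'}$, which is $\Mfrak/u\Mfrak$, is finite free. Since $\Mfrak$ is $u$-adically complete and has no $u$-torsion, a lift of a basis is a basis of $\Mfrak$.
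\end{proof}

\begin{prop}\label{hensel}
If $V$ is henselian, then every weakly admissible $\uD$ over $F$ has a lattice over $V$.
\end{prop}
\begin{proof}
By Proposition \ref{transfer} there is a certificate $v$ over the valuation ring $V'$ of a finite extension $F'$ of $F$. As $V$ is henselian, $V'$ is integral over $V$. Let $R'\subset V'$ be the $V$-algebra generated by the $g_i(v)$ and by an integral primitive element of $F'$. It is finite free over $V$, so it is a coefficient ring, and $R'[1/p]=F'$. By \eqref{ineq} and Proposition \ref{criterion} there is a lattice $\Mfrak'$ in $\uD_{F'}$ over $R'$.

A $V$-basis of $R'$ identifies $\uD_{F'}$, viewed over $F$, with a direct sum of copies of $\uD$, and $\Mfrak'$ is a lattice over $V$ in this sum. Let $\epsilon$ be the projector whose kernel is the first summand and whose image is the sum of the others. By \eqref{isog} it preserves $\Mfrak'[1/p]$. Put $\Mfrak=\Mfrak'\cap\ker\epsilon$. Then $\Mfrak[1/p]$ is a direct summand of $\Mfrak'[1/p]$, so $\Mfrak\otimes_{\Sfrak_V}\bB=\Mcal(\uD)$.

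By Lemma \ref{summand} the module $\Mfrak$ is finite free over $V[[u]]$. So it is projective over the finite \'etale extension $\Sfrak_V$. It has constant rank because $D$ is free, and $\Sfrak_V$ is semi-local, so it is free. Finally $\phi$ is flat on $\Sfrak_V$. Hence the isomorphism $(\phi^*\Mfrak')[1/E]\to\Mfrak'[1/E]$ restricts to an isomorphism $(\phi^*\Mfrak)[1/E]\to\Mfrak[1/E]$.
\end{proof}

\section{The image of the period morphism}
\subsection{Lattices on \'etale neighbourhoods}
The statement of Theorem \ref{main} is local. So let $X=\Spa(A,A^+)$ for a complete Huber pair over $(\Q_p,\Z_p)$, and let $\uD$ be given over $A$. Our \'etale neighbourhoods are composites of rational localizations and finite \'etale extensions, and no sheaf property is used. For $x\in X$ let $k$ be the fraction field of $A/{\rm supp}(x)$ with its valuation. Its completion is $\widehat{k(x)}$.

\begin{lem}\label{spread}
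Let $k'$ be a finite extension of the valued field $k$, and assume that $\uD$ has a certificate over $k'^+$. Then there is an \'etale neighbourhood $(\Spa(B,B^+),x')$ of $x$, with completed residue field $\widehat{k'}$ at $x'$, such that $\uD_B$ has a certificate over a ring of definition $R\subset B^+$. If $k'=k$, the neighbourhood can be taken to be open.
\end{lem}
\begin{proof}
Write $k'=k[Z]/(f)$ with $f$ monic and separable. There is $a\in A$ with $a(x)\neq0$ such that $f$ lifts to a monic polynomial $\tilde f$ over $A[1/a]$ with invertible discriminant, and such that the certificate lifts to a frame $v$ over $A[1/a][Z]/(\tilde f)$. For large $i$ the rational subset $\{|p^i|\leq|a|\}$ contains $x$. Let $A_1$ be its ring of functions, and consider the finite \'etale $A_1$-algebra $A_2=A_1[Z]/(\tilde f)$, with the integral closure of $A_1^+$ as its ring of integral elements.

The map $A_2\to\widehat{k'}$ defines a point $x'$ over $x$, and $|g_i(v)(x')|\leq1$ for all $i$ by \eqref{ineq}. Let $\Spa(B,B^+)$ be the rational subset defined by the inequalities $|g_i(v)|\leq1$. The finitely many elements $g_i(v)\in B^+$ are power bounded. So, together with a ring of definition contained in $B^+$, they generate a ring of definition $R\subset B^+$. By \eqref{ineq} the frame $v$ is a certificate over $R$. If $k'=k$, take $\tilde f=Z$.
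\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (ii). By Proposition \ref{criterion} there is a certificate over $R$. Its image in an algebraic closure of the residue field at $x'$ is a certificate over the valuation ring. So (i) follows from Proposition \ref{transfer}.

Assume (i). Let $k^h$ be the henselization of $k$, and let $V$ be the $p$-adic completion of its valuation ring. Then $V$ is a valuation ring. It is henselian, because $V/p$ is henselian and $V$ is $p$-adically complete. By Propositions \ref{hensel} and \ref{criterion} there is a certificate over $V$. The subring $V$ is open in $V[1/p]$, so by \eqref{ineq} the certificates form an open subset of $\Vcal\otimes_AV[1/p]$. As $k^h$ is dense in $V[1/p]$, there is a certificate defined over $k^h$, and hence over a finite subextension $k'\subset k^h$. Lemma \ref{spread} and Proposition \ref{criterion} give (ii), with a Nisnevich neighbourhood.

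If the valuation ring of $\widehat k$ is henselian, we take it for $V$. The same argument then gives a certificate over $k^+$, and the neighbourhood is open.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stacks}]
Let $\uD$ be weakly admissible, and apply Theorem \ref{main} at every point of $X$. In Lemma \ref{spread} we may start from a ring of definition that is topologically of finite type over the integers of the reflex field. Then $R$ has the same property, so $\Spf R$ is a formal model of $\Spa(B,B^+)$.

Here $D[u]\subset\q\subset E^{-1}D[u]$. Hence $P$ and $EP^{-1}$ have entries in $\bB\cap\Sfrak_R[1/E]=\Sfrak_R$, which means that $E\Mfrak\subset\Phi(\phi^*\Mfrak)\subset\Mfrak$. Such a module lies in $\widehat\Ccal_{K,\nu}$ if the point of a Grassmannian that it defines modulo $E$ lies in the local model \cite[3.d]{PR}. The local model is a closed subscheme whose generic fibre is the variety of filtrations of type $\nu$. Since $R\subset R[1/p]$, the condition holds.

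The converse inclusion $\Dfrak_\nu^{\rm int}\subset\Dfrak_\nu^{\rm wa}$ is known from \cite{He1}. For the last assertion, the integral locus of \cite{HH} is contained in the weakly admissible locus, and it contains every family that comes from Kisin modules on an fpqc-covering. So Theorem \ref{main} shows that they are equal.
\end{proof}

\subsection{Open neighbourhoods do not suffice}
\begin{proof}[Proof of Theorem \ref{counter}]
Let $\pi^2=p$ and $K=\Q_p(\pi)$, so that $W=\Z_p$ and $E=u^2-p$. Take $h=1$. Let $X$ be the closed disc $|t|\leq|\pi|^{-1}$ over $K$, with $R=\Ocal_K\langle\pi t\rangle$ and $A=R[1/p]$. Put
\[S=\begin{pmatrix}0&-1\\1&t\end{pmatrix},\qquad P=S\cdot\diag(u-\pi,u+\pi).\]
Lemma \ref{xi} applies to $P$ with $a=1$. Define $\uD$ by $D=A^2$, $\Phi=P(0)$ and $\Mcal=\Xi^{-1}\bB^2$. We have $\Xi^{-1}=P(0)\phi(\Xi)^{-1}P^{-1}$ with $\phi(\Xi)\in\GL_2(\bB)$. So $\uD$ is a filtered $\phi$-module with weights in $\{0,1\}$, whose filtration is given by two lines $\ell_\pm\subset D$, one for each embedding of $K$. In the basis $\Xi^{-1}$ of $\Mcal$ the Frobenius has matrix $P$.

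Let $F$ be the completion of $K(t)$ for the Gauss norm with $|t|=1$. Its ring of integers $\Ocal_F$ is a discrete valuation ring with uniformizer $\pi$ and residue field $\kappa=\Fbb_p(t)$. Let $\kappa^+\subset\kappa$ be the local ring at $t=\infty$, and let $F^+\subset\Ocal_F$ be its preimage. The map $R\to F^+$ defines a point $x\in X$ of rank $2$.

\emph{The family is weakly admissible at $x$.} We have $\det\Phi=-p$ and $t(D)=2$, which gives the required equality. The characteristic polynomial of $\Phi$ is $Z^2-\pi tZ-p$. It has coefficients in $F^+$, so its roots are integral over $F^+$. It is irreducible over $F$, because $Z^2-tZ-1$ is irreducible over $\kappa$. So an eigenline $D'$ is not defined over $F$, and differs from $\ell_+$ and $\ell_-$. Hence $t(D')=0$, and the inequality in Definition \ref{wa} holds. By \cite[Theorem 1.1]{He1} the family is weakly admissible on an affinoid neighbourhood of $x$. This neighbourhood is the curve in the theorem.

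\emph{There is no lattice over $F^+$.} Suppose that there is one, with matrix $P'$. As in the proof of Corollary \ref{stacks}, $P'$ has entries in $F^+[[u]]$. Both $P$ and $P'$ define lattices over $\Ocal_F$. By \eqref{isog} there is $g\in\GL_2(\Ocal_F[[u]][1/p])$ with $gP'=P\phi(g)$. Multiplying $g$ by a power of $\pi$, we may assume that it has entries in $\Ocal_F[[u]]$ and nonzero reduction $\bar g$ modulo $\pi$. Then
\begin{equation}\label{modpi}
\bar g\bar P'=uS\phi(\bar g).
\end{equation}
Assume that $\bar g$ has rank one over $\kappa((u))$. Its image is spanned by a vector $v\in\kappa[[u]]^2$ with $v(0)\neq0$, and $S\phi(v)$ is proportional to $v$ by \eqref{modpi}. So $v(0)\in\kappa^2$ is an eigenvector of $S$. This is impossible, as $Z^2-tZ+1$ is irreducible over $\kappa$.

Hence $\det\bar g\neq0$. Now $\det g$ is a unit of $\Ocal_F[[u]][1/\pi]$ that is not divisible by the prime element $\pi$. So it is a unit of $\Ocal_F[[u]]$, and $\bar g\in\GL_2(\kappa[[u]])$. By \eqref{modpi} the coefficient of $u$ in $\bar P'$ is $\bar g(0)^{-1}S\bar g(0)$. Its trace is $t\notin\kappa^+$, although $\bar P'$ has entries in $\kappa^+[[u]]$. This is a contradiction.

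A Kisin module on a formal model of an open neighbourhood of $x$ would pull back to a lattice over $F^+$. The theorem follows.
\end{proof}

The mechanism is the one that governs the stacks of Emerton and Gee \cite{EG}: a family of reducible mod $p$ representations can specialize to an irreducible one, and then only certain lattices extend across the specialization. In the example these lattices are not defined over $F$.

\section{Families with $G$-structure}
Let $G\subset\GL_d$ be a closed reductive subgroup scheme over $\Z_p$. The quotient $\GL_d/G$ is affine of finite type \cite[\S9]{Al}. Choose a finitely generated $\GL_d$-stable $\Z_p$-submodule that generates its coordinate ring, and let $\Tbb$ be the dual representation. We obtain an equivariant closed immersion $\GL_d/G\subset\Tbb$. Let $s_0$ be the base point. For a projective module $M$ of rank $d$ we write $\Tbb(M)$ for the associated module. A reduction of $M$ to $G$ is the same as an element of $\Tbb(M)$ whose coordinates in local bases lie in $\GL_d/G$.

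\begin{defn}
A \emph{$G$-structure} on $\uD$ is a $\Phi$-invariant reduction $s\in\Tbb(D)$ of $D$ to $G$ such that $s\in\Tbb(\q)$. A \emph{$G$-lattice} is a lattice $\Mfrak\subset\Mcal$ with $s\in\Tbb(\Mfrak)$.
\end{defn}

Here we use that $\q$ is projective over $A_W[u]$, see \cite[\S2]{HH}. For a filtered $(\phi,N)$-module with $G$-structure in the usual sense we have $Ns=0$ and $s\in\Fcal^0$, so $s\in\Tbb(\q)$. If $\Mfrak$ is a $G$-lattice, then the coordinates of $s$ satisfy the equations of $\GL_d/G$ in $\bB[1/E]$, and hence in the subring $\Sfrak_R$. So $s$ reduces $\Mfrak$ to a $G$-torsor over $\Sfrak_R$, which is preserved by $\Phi$ after inverting $E$. This is what we mean by a Kisin module with $G$-structure.

\begin{proof}[Proof of Theorem \ref{reductive}]
We add one condition to the definition of a certificate. Choose $j$ such that $E^j\Tbb(P)$ has entries in $\Sfrak_R$ whenever $E^hP^{\pm1}$ do. We now take $b>\max(2h,j)$, and the corresponding $n$. Write $\Tbb(g)=\det(g)^{-a}\Tbb'(g)$ with $\Tbb'$ a polynomial representation. Using a basis of $D$, view the components $y$ and $z$ of a frame as matrices over $A_W[[u]]$. A \emph{$G$-certificate} over $R$ is a certificate such that

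\smallskip\noindent
(C4)\quad the coefficients of $\det(y)^a\,\Tbb'(z)s$ in degrees $<eb$ lie in $R_W$.

\smallskip\noindent
This adds finitely many polynomial functions to the $g_i$ in \eqref{ineq}. So Lemma \ref{spread} holds for $G$-certificates, with the same proof.

\emph{Step 1: over a coefficient ring, $G$-lattices exist if and only if $G$-certificates exist.} For a basis $m$ of $\Mcal$ let $w(m)$ be the coordinate vector of $s$. It has entries in $\bB$. For a certificate, the expression in (C4) equals $\Tbb'(T)w(y)$ with $T=z(y)$. By (C1) the class of $T$ modulo $u^{eb}$ lies in $\GL_d(R_W[u]/u^{eb})$. So (C4) says that the coefficients of $w(y)$ in degrees $<eb$ lie in $R_W$.

If $m$ is a basis of a $G$-lattice, then the certificate of Proposition \ref{criterion} (ii) satisfies (C4), since $y\equiv m\bmod u^{eb}$. Conversely, given a $G$-certificate, let $m=yU$ be the basis of Proposition \ref{criterion} (i), with matrix $P$. Then $w(m)\equiv w(y)\bmod u^{eb}$, and $w(m)=\Tbb(P)\phi(w(m))$ because $s$ is $\Phi$-invariant. As $b>j$, Lemma \ref{bounded} shows that $w(m)$ has entries in $\Sfrak_R$.

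\emph{Step 2: classical points.} Let $\uD$ be weakly admissible, with a $G$-structure, over a finite extension $L$ of $\Q_p$. Let $V$ be the representation of $G_{K_\infty}$ considered after Theorem \ref{classical}. For any lattice $\Mfrak$ over $\Ocal_L$ we have $s\in\Tbb(\Mfrak)[1/p]$ by Lemma \ref{bounded}. Fontaine's equivalence is a tensor functor, so $s$ corresponds to an invariant element $s_V\in\Tbb(V)$. This element is a reduction of $V$ to $G$, as one checks after tensoring with the completed maximal unramified extension of $\Ocal_{\mathcal E}[1/p]$.

After enlarging $L$ we may choose a basis of $V$ in which $s_V=s_0$. The representation then takes values in $G(L)$, and its image is compact. After enlarging $L$ again, it is $G(L)$-conjugate to a representation with values in $G(\Ocal_L)$. This is a consequence of the Bruhat--Tits fixed point theorem, see \cite[Theorem 4.8]{BHKT}. So there is a stable lattice $\Lambda\subset V$ with $s_V\in\Tbb(\Lambda)$. For the lattice \eqref{MLambda} we get
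\[s\in\Tbb(\Mfrak_\Lambda)[1/p]\cap\Tbb(\Mfrak_\Lambda\otimes\Ocal_{\mathcal E})=\Tbb(\Mfrak_\Lambda).\]
Hence $\uD$ has a $G$-lattice, and by Step 1 a $G$-certificate, over $\Ocal_L$.

\emph{Step 3: arbitrary points.} Over an algebraically closed field, $\q$ has a basis $y$ in Hermite normal form, for which $E^hy$ has degree $\leq2eh$. In such a basis the condition $s\in\Tbb(\q)$ is the divisibility of polynomials of bounded degree by a fixed power of $E$. The other conditions on a $G$-structure are polynomial equations. So the assertion that every weakly admissible object with $G$-structure has a $G$-certificate is a first-order sentence. It holds over $\bar\Q_p$ by Step 2. By Theorem \ref{robinson} it holds over an algebraic closure of the field $k$ attached to $x$ in section 6. This gives a $G$-certificate over the valuation ring of a finite extension of $k$. Lemma \ref{spread} and Step 1 then give a $G$-lattice on an \'etale neighbourhood of $x$.
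\end{proof}

\begin{thebibliography}{BHKT}

\bibitem[Al]{Al}
J. Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. {\bf 1} (2014), 489--531.

\bibitem[BL]{BL}
J. Bergdall, B. Levin, \emph{Reductions of some two-dimensional crystalline representations via Kisin modules}, arXiv:1908.09036.

\bibitem[BHKT]{BHKT}
G. B\"ockle, M. Harris, C. Khare, J. Thorne, \emph{$\hat G$-local systems on smooth projective curves are potentially automorphic}, Acta Math. {\bf 223} (2019), 1--111.

\bibitem[CF]{CF}
P. Colmez, J.-M. Fontaine, \emph{Construction des repr\'esentations $p$-adiques semi-stables}, Invent. Math. {\bf 140} (2000), 1--43.

\bibitem[EG]{EG}
M. Emerton, T. Gee, \emph{Moduli stacks of \'etale $(\phi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Studies {\bf 215}, Princeton University Press, 2023.

\bibitem[GL]{GL}
A. Genestier, V. Lafforgue, \emph{Structures de Hodge--Pink pour les $\phi/\Sfrak$-modules de Breuil et Kisin}, Compos. Math. {\bf 148} (2012), 751--789.

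\bibitem[Ha]{Ha}
U. Hartl, \emph{On a conjecture of Rapoport and Zink}, Invent. Math. {\bf 193} (2013), 627--696.

\bibitem[HH]{HH}
U. Hartl, E. Hellmann, \emph{The universal family of semistable $p$-adic Galois representations}, Algebra Number Theory {\bf 14} (2020), 1055--1121.

\bibitem[He1]{He1}
E. Hellmann, \emph{On arithmetic families of filtered $\phi$-modules and crystalline representations}, arXiv:1010.4577. Numbers refer to the arXiv version.

\bibitem[He2]{He2}
E. Hellmann, \emph{Families of $p$-adic Galois representations and $(\phi,\Gamma)$-modules}, arXiv:1202.3413.

\bibitem[Hu]{Hu}
R. Huber, \emph{Continuous valuations}, Math. Z. {\bf 212} (1993), 455--477.

\bibitem[Ke]{Ke}
K. Kedlaya, \emph{Some ring-theoretic properties of $A_{\rm inf}$}, in: $p$-adic Hodge theory, Simons Symposia, Springer, 2020.

\bibitem[KL]{KL}
K. Kedlaya, R. Liu, \emph{On families of $(\phi,\Gamma)$-modules}, Algebra Number Theory {\bf 4} (2010), 943--967.

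\bibitem[Ki]{Ki}
M. Kisin, \emph{Crystalline representations and $F$-crystals}, in: Algebraic geometry and number theory, Progr. Math. {\bf 253}, Birkh\"auser, 2006, 459--496.

\bibitem[PR]{PR}
G. Pappas, M. Rapoport, \emph{$\Phi$-modules and coefficient spaces}, Moscow Math. J. {\bf 9} (2009), 625--663.

\bibitem[RZ]{RZ}
M. Rapoport, T. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies {\bf 141}, Princeton University Press, 1996.

\bibitem[Ro]{Ro}
A. Robinson, \emph{Complete theories}, North-Holland, Amsterdam, 1956.

\end{thebibliography}
\end{document}
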